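\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Conormal modules and mixed symbolic powers]{On the regularity of conormal modules and mixed symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal generated by quadratic monomials in a polynomial ring $S$ over any field. It is shown that $I^s/I^{s+1}$ has a linear resolution over $S/I$, for every $s\geq 0$. If $I$ is the edge ideal of a graph, then the same holds for $(I^{(s+1)}+I^s)/I^{(s+1)}$, and the regularity of $I^{(s)}/I^{(s+1)}$ over $S/I$ is exactly $2s$. By a change of rings, these results imply Seyed Fakhari's inequality
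$$\reg(I^{(s+1)})\leq \max\big\{\reg(I)+2s,\ \reg(I^{(s+1)}+I^s)\big\}$$
and the bound $2s+\reg(I)-2$ for ordinary and symbolic powers. Moreover, every ideal built from the symbolic powers of an edge ideal by sums, products, intersections and integral closures is shown to have the regularity of the corresponding ordinary power. In particular, $\reg(I^{(s+1)}+I^s)=\reg(I^s)$ and $\reg(I^{(s)}I^{(t)})=\reg(I^{s+t})$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{sec1}

Throughout, $S=\K[x_1,\ldots,x_n]$ is a standard graded polynomial ring over an arbitrary field. If $P$ is a graded quotient of $S$ and $M$ is a finitely generated graded $P$-module, then the {\it regularity of $M$ over $P$} is
$$\reg_P(M)=\sup\{j-i \mid \Tor_i^P(M,\K)_j\neq 0\}.$$
We write $\reg(M)$ for the Castelnuovo--Mumford regularity $\reg_S(M)$. The module $M$ has an {\it $m$-linear resolution over $P$} if $\Tor_i^P(M,\K)_j=0$ for all $j\neq i+m$.

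Let $I=I(G)$ be the edge ideal of a graph $G$ with at least one edge, and let $I^{(s)}$ be its $s$-th symbolic power. Two conjectures have guided the study of the powers of $I$. Alilooee, Banerjee, Beyarslan and H\`a (see \cite{bbh}) predicted that $\reg(I^s)\leq 2s+\reg(I)-2$, and Minh predicted that $\reg(I^{(s)})=\reg(I^s)$. Motivated by them, Seyed Fakhari \cite[Theorem 3.6]{sf} proved that
\begin{equation} \label{eq:sf}
\reg(I^{(s+1)})\leq \max\big\{\reg(I)+2s,\ \reg(I^{(s+1)}+I^s)\big\}
\end{equation}
for all $s\geq 1$, and he deduced the expected bound for $I^{(2)}$ and $I^{(3)}$. Minh's conjecture was later verified for $s\leq 3$ in \cite{mnptv} and for graphs with chordal complement in \cite{an}. Proofs for all graphs appear in the recent preprints of Chen and Hu \cite{ch}, of Chau, Roy and Saha \cite{crs}, and of Dupont Garc\'ia and Mart\'inez-Bernal \cite{dm1}. The most precise result is \cite[Theorem 1.1]{dm1}, which settles both conjectures. It states that
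\begin{equation} \label{eq:dm}
\reg(I^s)=\reg(\overline{I^s})=\reg(I^{(s)})=\max\{s+\rho(G),\ 2s+\sigma(G)\}.
\end{equation}
Here the bar denotes integral closure, $\rho(G)=\reg(S/I)$, and $\sigma(G)$ is the maximum of $\rho(G\setminus N[e])$ over the edges $e$ of $G$.

In this paper, we strengthen (\ref{eq:sf}) in two directions which are not covered by (\ref{eq:dm}).

The first one concerns the term $\reg(I)+2s$. The proof of (\ref{eq:sf}) is an estimate for the regularity of $(I^{(s+1)}+I^s)/I^{(s+1)}$. This quotient is a module over $R=S/I$, and so are the conormal modules $I^s/I^{s+1}$ and $I^{(s)}/I^{(s+1)}$. We resolve these modules over $R$ instead of $S$, and find that their regularity no longer depends on the graph or on the field. In Theorems \ref{1main} and \ref{2main}, we prove that for every $s\geq 0$,

\smallskip
$\bullet$ $I^s/I^{s+1}$ has a $2s$-linear resolution over $R$;

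$\bullet$ $(I^{(s+1)}+I^s)/I^{(s+1)}$ has a $2s$-linear resolution over $R$;

$\bullet$ $\reg_R(I^{(s)}/I^{(s+1)})=2s$.
\smallskip

\noindent The first statement holds for every ideal generated by quadratic monomials, squarefree or not. It fails for general Koszul algebras (Remark \ref{conca}). Since $\reg(M)\leq \reg_R(M)+\reg(R)$, inequality (\ref{eq:sf}) follows at once, as does the bound $2s+\reg(I)-2$ for ordinary and symbolic powers. In the opposite direction, formula (\ref{eq:dm}) and the inequality $\reg_R(M)\leq\reg(M)$ of Avramov and Eisenbud \cite{ae} bound the regularity of the conormal modules over $R$ only by $\max\{s+\rho(G),\ 2s+1+\sigma(G)\}$. This number always exceeds $2s$, and it is unbounded for fixed $s$.

The second direction concerns the term $\reg(I^{(s+1)}+I^s)$. The ideal $I^{(s+1)}+I^s$ lies between $I^s$ and $I^{(s)}$, but this alone does not control its regularity. Indeed, a conjecture of Minh and Vu on such intermediate ideals was disproved in \cite{dm2}. We say that $J$ is a {\it mixed power} of $I$ if it is obtained from $I, I^{(2)}, I^{(3)},\ldots$ by finitely many sums, products, intersections and integral closures. In Corollary \ref{mixed}, we show that every mixed power $J$ satisfies
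$$\reg(J)=\reg(I^s),$$
where $s$ is the largest integer with $J\subseteq I^{(s)}$. Hence $\reg(I^{(s+1)}+I^s)=\reg(I^s)$, and together with (\ref{eq:dm}) this replaces (\ref{eq:sf}) by the equality
\begin{equation} \label{eq:exact}
\reg(I^{(s+1)})=\max\big\{\sigma(G)+2s+2,\ \reg(I^{(s+1)}+I^s)+1\big\}.
\end{equation}
In characteristic zero, the result extends to every nonzero proper ideal which is preserved by all endomorphisms of $S$ that preserve $I$ (Corollary \ref{invariant}).

Section \ref{sec3} contains a criterion for linearity over $R$, on which all our results rest. Symbolic and mixed powers are treated in Section \ref{sec4}. There we use the filtration by the fractional matching number and a counting lemma, both of which come from the proof of Minh's conjecture by Chen and Hu \cite{ch}. Formula (\ref{eq:dm}) is needed only to obtain (\ref{eq:exact}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

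\section{Preliminaries} \label{sec2}

This section fixes the notation and collects the standard facts that we need.

Set $V=\{1,\ldots,n\}$, and let $\ep_v\in\NN^n$ be the unit vector at $v\in V$. For $c\in\NN^n$ and $U\subseteq V$, we write $x^c=\prod_v x_v^{c_v}$, $c(U)=\sum_{v\in U}c_v$ and $|c|=c(V)$. Vectors are compared entrywise.

A nonzero ideal $I$ generated by quadratic monomials is the edge ideal of a graph $G$ on $V$, in which squares of variables correspond to loops. Loops are allowed until the end of Section \ref{sec3}. We set $N(v)=\{u\mid x_ux_v\in I\}$, so that $v\in N(v)$ exactly when $v$ has a loop. We also set $N(U)=\bigcup_{v\in U}N(v)$ and $N[U]=U\cup N(U)$. The set $U$ is {\it independent} if $U\cap N(U)=\emptyset$. For $E\subseteq V$, let
$$R=S/I,\qquad R_E=R/(x_v\mid v\in E),\qquad \rho(G\setminus E)=\reg(R_E).$$
The invariant $\rho$ does not increase on passing to an induced subgraph. It is additive on disjoint unions, and it equals $1$ on a single edge.

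Let $M$ be a finitely generated graded module over a graded quotient $P$ of $S$, with minimal $P$-free resolution $F_\bullet$. The spectral sequence $\Tor_q^S(F_p,\K)\Rightarrow\Tor^S_{p+q}(M,\K)$ gives the well-known inequality
\begin{equation} \label{eq:change}
\reg(M)\leq \reg_P(M)+\reg(P).
\end{equation}

For a simple graph $H$, let $\nu(H)$ be the maximum size of a matching. Let $\mu(H)$ be the maximum number of vertices of a subgraph whose components are single edges and cycles; this is twice the fractional matching number. We use three classical facts (see \cite[Chapters 24 and 30]{sch} for the theorems of Tutte and Berge).

\begin{itemize}
\item[(M1)] There is a set $Y\subseteq V(H)$ such that $H\setminus Y$ has $|Y|+|V(H)|-2\nu(H)$ components of odd order.
\item[(M2)] $|V(H)|-\mu(H)$ is the maximum of $|X|-|N_H(X)|$ over the independent sets $X$ of $H$.
\item[(M3)] Consider the generic skew-symmetric and the generic symmetric matrix indexed by $V(H)$, with one indeterminate over $\mathbb{Q}$ for each edge and zeros elsewhere. Their ranks are $2\nu(H)$ and $\mu(H)$, respectively.
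\end{itemize}

For (M3), recall that the rank of such a matrix is the largest size of a nonsingular principal submatrix. By Tutte's theorem, the skew-symmetric determinant is nonzero exactly when there is a perfect matching. The monomials of the symmetric determinant correspond to the spanning subgraphs whose components are edges and cycles.

For $c\in\NN^n$, let $G_c$ be the simple graph which has $c_v$ copies of each vertex $v$, distinct copies of $u$ and $v$ being adjacent when $x_ux_v\in I$. Set $\nu(c)=\nu(G_c)$ and $\mu(c)=\mu(G_c)$. Then $x^c\in I^s$ if and only if $\nu(c)\geq s$. If $G$ has no loops, then $I^{(s)}=\bigcap_C(x_v\mid v\in C)^s$, where $C$ runs over the minimal vertex covers of $G$. Thus $x^c\in I^{(s)}$ if and only if $\tau(c)\geq s$, where $\tau(c)$ is the minimum of $c(C)$ over all vertex covers. A vertex cover contains at least half of the vertices of any edge or cycle. Hence
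\begin{equation} \label{eq:nmt}
2\nu(c)\leq\mu(c)\leq 2\tau(c).
\end{equation}

By a theorem of Fr\"oberg \cite{f}, the algebra $R$ is Koszul. Its quadratic dual $A$ is generated by noncommuting variables $y_1,\ldots,y_n$, subject to the relations
$$y_uy_v+y_vy_u=0\quad (u\neq v,\ u\notin N(v)),\qquad y_v^2=0\quad (v\notin N(v)).$$
We identify a product of the $y_v$ with a word in the alphabet $V$. Two words are {\it equivalent} if they differ by interchanges of consecutive letters which are not adjacent in $G$. A word is {\it reduced} if any two occurrences of a loopless letter $v$ are separated by a letter of $N(v)$. Equivalent words agree in $A$ up to sign, and non-reduced words vanish. The classes of reduced words give a basis of $A$. We call them the {\it monomials} of $A$, and we consider them up to sign. A monomial {\it starts} (resp.\ {\it ends}) with $v$ if some word in its class does. It {\it avoids} $E$ if it has no letter in $E$. The monomials avoiding $E$ span the quadratic dual of $R_E$.

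We need the following factorization, which is familiar from the theory of heaps \cite{v}.

\begin{lem} \label{words}
Let $v\in V$. Let $\mathcal{P}_v$ be the set of monomials of $A$ which end with $v$ or avoid $N[v]$. Let $\mathcal{B}_v$ be the set of monomials, including $1$, which avoid $v$ and start only with letters of $N(v)$. Then multiplication is a bijection from $\mathcal{P}_v\times\mathcal{B}_v$ to the set of monomials of $A$.
\end{lem}

\begin{proof}
Order the positions of a word $t$ by the transitive closure of the relation ``$i<j$, and the letters at $i$ and $j$ are equal or adjacent in $G$''. The words equivalent to $t$ are the linear extensions of this poset. A factorization $t=pb$ corresponds to an upper set, formed by the positions of $b$. If $v$ occurs in $t$, then $(p,b)\in\mathcal{P}_v\times\mathcal{B}_v$ exactly when this set consists of the positions strictly above the last $v$. If $v$ does not occur, this happens exactly when the upper set is generated by the positions with letters in $N(v)$. Thus every monomial has a unique factorization.

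It remains to check that $pb$ is reduced for all $(p,b)\in\mathcal{P}_v\times\mathcal{B}_v$. Let $w$ be a loopless letter which occurs in both factors. If $b$ does not start with $w$, then the first $w$ of $b$ is preceded in $b$ by a neighbor of $w$. If $b$ starts with $w$, then $w\in N(v)$. In this case $p$ ends with $v$, and this letter separates the occurrences of $w$ in $p$ from those in $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear resolutions of conormal modules} \label{sec3}

The goal of this section is to prove that $I^s/I^{s+1}$ has a linear resolution over $R$. The argument is needed again for symbolic powers, so we first isolate the properties of the set of exponents on which it depends. For $L\subseteq\NN^n$ and $c\in L$, set
$$D(c)=\{u\in V\mid c-\ep_u\in L\}.$$

\begin{dfn}
A set $L\subseteq \NN^n$ is {\it $m$-admissible} if the following conditions hold. In all of them, $u=v$ is allowed.
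\begin{itemize}
\item[(A1)] If $c\leq c'\leq c''$ and $c,c''\in L$, then $c'\in L$.
\item[(A2)] Every minimal element $c$ of $L$ has $|c|=m$.
\item[(A3)] If $c\in L$ and $x_ux_v\in I$, then $c+\ep_u+\ep_v\notin L$.
\item[(A4)] If $c$ and $c-\ep_u-\ep_v$ belong to $L$ and $w\in D(c)\setminus\{u,v\}$, then $w\in D(c-\ep_u)\cup D(c-\ep_v)$.
\item[(A5)] If $c\in L$, $u\in D(c)$, $c-\ep_u+\ep_v\in L$ and $D(c)\cap N(v)=\emptyset$, then $c+\ep_v\in L$.
\end{itemize}
\end{dfn}

For such a set, let $\K[L]$ be the vector space with basis $\{x^c\mid c\in L\}$. Let $x_v$ send $x^c$ to $x^{c+\ep_v}$ if $c+\ep_v\in L$, and to zero otherwise. By (A1)--(A3), this makes $\K[L]$ an $R$-module generated in degree $m$. For $E\subseteq V$, the module $\K[L]\otimes_RR_E$ has a basis indexed by
$$L_E=\{c\in L\mid D(c)\cap E=\emptyset\}.$$
By (A1), we have $D(c-\ep_u)\subseteq D(c)$ for every $u\in D(c)$.

The following lemma provides the admissible sets that we use.

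\begin{lem} \label{level}
Let $r$ be one of the functions $2\nu$ and $\mu$. Then $L=\{c\in\NN^n\mid r(c)=m\}$ is $m$-admissible.
\end{lem}

\begin{proof}
The function $r$ is monotone, and $r(c+\ep_u+\ep_v)\geq r(c)+2$ if $x_ux_v\in I$. Also, every $c$ dominates some $c'$ with $|c'|=r(c')=r(c)$. This gives (A1)--(A3).

Let $c\in L$. By (M3), $r(c)$ is the rank of a skew-symmetric or symmetric matrix $T_c$ indexed by the vertices of $G_c$. Call a set $Y$ of these vertices {\it removable} if deleting the rows and columns in $Y$ does not change the rank. This holds if and only if the rows outside $Y$ span the row space, since in that case the columns outside $Y$ also span the column space. Hence the removable sets are the independent sets of a matroid, namely the dual of the row matroid of $T_c$.

In (A4), choose distinct copies $u',v',w'$ of $u,v,w$. The sets $\{u',v'\}$ and $\{w'\}$ are removable. By the augmentation axiom, so is one of $\{u',w'\}$ and $\{v',w'\}$.

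In (A5), choose a copy $u'$ of $u$. There is a linear relation among the rows of $T_c$ which involves the row $u'$. Every vertex involved in this relation is removable, so it is a copy of an element of $D(c)$. None of these vertices is adjacent to the new copy of $v$ in $G_{c+\ep_v}$. Therefore, the same relation holds among the rows of $T_{c+\ep_v}$. Thus $u'$ is removable in $G_{c+\ep_v}$, and $r(c+\ep_v)=r(c+\ep_v-\ep_u)=m$.
\end{proof}

From now on, until the end of the proof of Proposition \ref{crit}, we fix an $m$-admissible set $L$. Conditions (A4) and (A5) are used only in the next lemma.

\begin{lem} \label{split}
Let $E\subseteq V$ and $v\in V\setminus E$. Set
$$E'=E\cup N(v),\qquad L^+=\{c\in L\mid c+\ep_v\in L_E\},\qquad L^-=L_{E'}\setminus L^+.$$
\begin{itemize}
\item[(i)] $L^+\subseteq L_{E'}$.
\item[(ii)] If $c\in L_{E'}$ and $u\in D(c)$, then $c\in L^+$ if and only if $c-\ep_u\in L^+$.
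\item[(iii)] $L^-\subseteq L_{E\cup N[v]}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $c\in L^+$, the set $D(c)\subseteq D(c+\ep_v)$ is disjoint from $E$. It is disjoint from $N(v)$ by (A3).

(ii) If $c\in L^+$, then $c-\ep_u+\ep_v\in L$ by (A1), and $D(c-\ep_u+\ep_v)\subseteq D(c+\ep_v)$. So $c-\ep_u\in L^+$. Conversely, let $c-\ep_u\in L^+$. Then $c+\ep_v\in L$ by (A5). Suppose that $w\in E\cap D(c+\ep_v)$. As $u,v\notin E$, we may apply (A4) to $c+\ep_v$, and we obtain $w\in D(c)\cup D(c-\ep_u+\ep_v)$. This is impossible, because both $c$ and $c-\ep_u+\ep_v$ lie in $L_E$. Hence $c\in L^+$.

(iii) If $c\in L_{E'}$ and $v\in D(c)$, then $c-\ep_v\in L^+$. Therefore, $c\in L^+$ by (ii).
\end{proof}

For $E\subseteq V$, let $F(E)$ be the vector space with basis $[c,t]$, where $c\in L_E$ and $t$ is a monomial of $A$ avoiding $E$. The symbol $[c,t]$ is understood to be linear in $t$. Define
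$$\partial[c,t]=\sum_{u\in D(c)}[c-\ep_u,\ y_ut].$$
We give $[c,t]$ the {\it homological degree} $|c|-m\geq 0$ and the {\it weight} $|c|+\deg t$. The map $\partial$ preserves the weight.

The algebra $R_E$ is Koszul, so $\K$ is resolved over it by the Priddy complex (see \cite[Chapter 2]{pp}). Tensoring that resolution with $\K[L]\otimes_RR_E$ and taking the graded $\K$-dual gives exactly $(F(E),\partial)$. Hence the homology of $F(E)$ in homological degree $k$ and weight $d$ is dual to
\begin{equation} \label{eq:tor}
\Tor^{R_E}_{d-m-k}\big(\K[L]\otimes_RR_E,\ \K\big)_d.
\end{equation}
We call a complex {\it acyclic} if it has no homology in positive homological degrees. This property passes to direct sums, direct summands and extensions.

If $E\subseteq E'$, then $F(E')$ is a subcomplex of $F(E)$. Right multiplication, defined by $[c,t]b=[c,tb]$, commutes with $\partial$. For $v\notin E$, set
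$$Q(E,v)=F(E)/F(E\cup\{v\}).$$
A basis of this quotient consists of those basis elements $[c,t]$ of $F(E)$ for which $v\in D(c)$ or $v$ occurs in $t$. Let $Q_0(E,v)$ be the span of those among them with $t\in\mathcal{P}_v$. In the notation of Lemma \ref{split}, we have a decomposition of vector spaces
$$Q_0(E,v)=F(E)y_v\oplus W,$$
where $W$ is spanned by the elements $[c+\ep_v,t]$ such that $c\in L^+$ and $t$ avoids $E\cup N[v]$.

\begin{lem} \label{decomp}
The space $Q_0(E,v)$ is a subcomplex of $Q(E,v)$, and
$$Q(E,v)=\bigoplus_b Q_0(E,v)\,b,$$
where $b$ runs over the elements of $\mathcal{B}_v$ which avoid $E$. Each summand is isomorphic to $Q_0(E,v)$, with the weights raised by $\deg b$.
\end{lem}

\begin{proof}
Clearly, $F(E)y_v$ is a subcomplex. Consider a basis element $[c+\ep_v,t]$ of $W$. In its boundary, the term indexed by $u\neq v$ survives in $Q(E,v)$ exactly when $v\in D(c+\ep_v-\ep_u)$, that is, when $u\in D(c)$. Since $y_vt=\pm ty_v$, we get
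\begin{equation} \label{eq:bd}
\partial[c+\ep_v,t]=\pm[c,ty_v]+\sum_{u\in D(c)\setminus\{v\}}[c-\ep_u+\ep_v,\ y_ut].
\end{equation}
The sum lies in $W$, by parts (i) and (ii) of Lemma \ref{split}. So $Q_0(E,v)$ is a subcomplex. Each $b$ in the statement avoids $E\cup\{v\}$, and hence acts on $Q(E,v)$ as a chain map. The remaining assertions follow from Lemma \ref{words}.
\end{proof}

We can now prove the criterion for linearity.

\begin{prop} \label{crit}
Let $L$ be an $m$-admissible set. Then for every $E\subseteq V$, the module $\K[L]\otimes_RR_E$ has an $m$-linear resolution over $R_E$.
\end{prop}

\begin{proof}
Suppose that all the complexes $Q_0(E,v)$ are acyclic in weights less than $d$. By Lemma \ref{decomp}, so are all $Q(E,v)$. Adding one vertex at a time, we see that so are all quotients $F(E)/F(E')$ with $E\subseteq E'$. By (A1) and (A2), the complex $F(V)$ is concentrated in homological degree zero. Hence all $F(E)$ are acyclic in weights less than $d$, too.

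In view of (\ref{eq:tor}) and induction on $d$, it suffices to deduce that each $Q_0(E,v)$ is acyclic in weight $d$. We keep the notation of Lemma \ref{split} and set
$$Z=F(E')y_v\oplus W,\qquad X=Q_0(E,v)/Z\cong F(E)y_v/F(E')y_v.$$
By (\ref{eq:bd}) and Lemma \ref{split}(i), $Z$ is a subcomplex. We show that $Z$ and $X$ are acyclic in weight $d$.

\vspace{0.2cm}
{\bf Step 1.} We first consider $Z$. If $v$ has a loop, then $v\in E'$. If $v$ has no loop, then $ty_v=0$ for every monomial $t$ which contains $v$ and avoids $N(v)$. In both cases, $F(E')y_v$ has the basis $[c,ty_v]$, where $c\in L_{E'}$ and $t$ avoids $E\cup N[v]$. Its differential is
$$\partial[c,ty_v]=\sum_{u\in D(c)\setminus\{v\}}[c-\ep_u,\ y_uty_v].$$
Let $Y^+$ and $Y^-$ be spanned by these basis elements with $c\in L^+$ and $c\in L^-$, respectively. By Lemma \ref{split}(ii), both are subcomplexes. By (\ref{eq:bd}), $Z$ is the direct sum of the complexes $Y^+\oplus W$ and $Y^-$.

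Formula (\ref{eq:bd}) also shows that the component $W\to Y^+$ of $\partial$ is bijective. Thus $Y^+\oplus W$ is the mapping cone of an isomorphism, and it is exact. By parts (ii) and (iii) of Lemma \ref{split}, the basis elements $[c,t]$ of $F(E\cup N[v])$ with $c\in L^-$ span a direct summand of that complex. Right multiplication by $y_v$ maps this summand isomorphically onto $Y^-$ and raises the weights by one. Hence $Y^-$ is acyclic in weight $d$, and so is $Z$.

\vspace{0.2cm}
{\bf Step 2.} We next consider $X$. If $v$ has a loop, then right multiplication by $y_v$ is injective on $A$. So the part of $X$ of weight $d$ is isomorphic to the part of $F(E)/F(E')$ of weight $d-1$, which is acyclic.

Assume that $v$ has no loop, so that $v\notin E'$. Write $E'\setminus E=\{u_1,\ldots,u_k\}$ and $E_i=E\cup\{u_1,\ldots,u_i\}$. The subcomplexes $F(E_i)y_v$ give a filtration of $X$ with factors
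$$F(E_{i-1})y_v/F(E_i)y_v\cong Q(E_{i-1},u_i)\,y_v.$$
Indeed, each side has as a basis those basis elements $[c,t]$ of $Q(E_{i-1},u_i)$ for which $t$ ends with $v$.

Let $b\in\mathcal{B}_{u_i}$ avoid $E_{i-1}$. Since $v\in N(u_i)$ and $v\notin E_i$, the product $by_v$ is either zero or again an element of $\mathcal{B}_{u_i}$ which avoids $E_{i-1}$. By Lemma \ref{decomp}, it follows that $Q(E_{i-1},u_i)y_v$ is a direct sum of complexes $Q_0(E_{i-1},u_i)\,b'$ with $\deg b'\geq 1$. These are acyclic in weight $d$, by the induction hypothesis. Hence $X$ is acyclic in weight $d$.
\end{proof}

The first main result of the paper follows.

\begin{thm} \label{1main}
Let $I\subset S$ be generated by quadratic monomials, and let $s\geq 0$. Then $I^s/I^{s+1}$ has a $2s$-linear resolution over $S/I$. More generally, the same is true of $(I^s+I_0)/(I^{s+1}+I_0)$, for every ideal $I_0\subseteq I$ generated by quadratic monomials.
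\end{thm}

\begin{proof}
We have $I^s/I^{s+1}=\K[L]$, where $L=\{c\mid 2\nu(c)=2s\}$. So the first assertion follows from Lemma \ref{level} and Proposition \ref{crit}, with $E=\emptyset$.

For the second one, we check that $L'=\{c\in L\mid x^c\notin I_0\}$ is $2s$-admissible. It is closed downwards in $L$. Hence it has the same sets $D(c)$ and inherits (A1)--(A4). In the situation of (A5), we know that $c+\ep_v\in L$. A quadratic monomial which divides $x^{c+\ep_v}$, but neither $x^c$ nor $x^{c-\ep_u+\ep_v}$, must be $x_ux_v$. This monomial is not in $I$, because $u\in D(c)$ and $D(c)\cap N(v)=\emptyset$. Thus $c+\ep_v\in L'$.
\end{proof}

Let $H_M(z)$ denote the Hilbert series of a graded module $M$. For edge ideals, part (ii) of the next corollary is also contained in (\ref{eq:dm}).

\begin{cor} \label{ord}
Let $I$ be a nonzero ideal generated by quadratic monomials, and let $s\geq 1$.
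\begin{itemize}
\item[(i)] The Betti numbers of $I^s/I^{s+1}$ over $R$ do not depend on $\K$, and
$$\sum_{i\geq 0}\beta_i^R(I^s/I^{s+1})\,z^i=\frac{H_{I^s/I^{s+1}}(-z)}{z^{2s}H_R(-z)}.$$
\item[(ii)] $\reg(I^s)\leq 2s+\reg(I)-2$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take Hilbert series along the linear resolution. For (ii), filter $S/I^s$ by the modules $I^j/I^{j+1}$ with $0\leq j\leq s-1$, and apply (\ref{eq:change}) to each of them.
\end{proof}

\begin{rem} \label{conca}
Theorem \ref{1main} does not extend to all Koszul algebras. There are ideals $I$ with a $2$-linear resolution over $S$ whose squares do not have a linear resolution; see Conca \cite{co}. For such an ideal, $S/I$ is Koszul. However, $I/I^2$ has no linear resolution over $S/I$, since otherwise (\ref{eq:change}) would give $\reg(I^2)\leq 4$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

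\section{Symbolic powers and mixed powers} \label{sec4}

In this section, $G$ is a simple graph with at least one edge and $I=I(G)$. We show that quotients of mixed powers of $I$ are filtered by direct summands of the modules attached to the level sets of $\mu$. To describe these summands, we use critical independent sets.

For $c\in\NN^n$ and an independent set $U$ of $G$, possibly empty, set
$$d_c(U)=c(U)-c(N(U)).$$
The copies of the vertices of $U$ form an independent set $X$ of $G_c$ with $|X|-|N_{G_c}(X)|\geq d_c(U)$. Conversely, every independent set $X$ of $G_c$ projects onto an independent set $U$ with $|X|-|N_{G_c}(X)|\leq d_c(U)$. So (M2) shows that the maximum of $d_c$ is $|c|-\mu(c)$. We say that $U$ is {\it $c$-critical} if it attains this maximum. We denote by $c^U$ the vector obtained from $c$ by replacing the entries indexed by $N[U]$ with zero.

Parts (i) and (ii) of the following lemma are the weighted form of Larson's independence decomposition \cite{la}. Part (iii) is a variant of \cite[Lemma 3.3]{ch}. We include the proofs, as zero weights have to be allowed.

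\begin{lem} \label{critical}
Let $c\in\NN^n$.
\begin{itemize}
\item[(i)] Let $U$ be $c$-critical and set $j=c(N(U))$. Then $G_c$ has a matching of the copies of $N(U)$ into the copies of $U$. Moreover, $x^c\in x^{c^U}I^j$ and $\mu(c)=2j+|c^U|$.
\item[(ii)] The vector $c^U$ is the same for all inclusion-maximal $c$-critical sets $U$. We denote it by $\kappa(c)$.
\item[(iii)] Suppose that $\mu(c+\ep_v)=\mu(c)$. Then the $(c+\ep_v)$-critical sets are the $c$-critical sets which contain $v$. Moreover, $\kappa(c+\ep_v)=\kappa(c)$ and $v\notin N[\supp\kappa(c)]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If a set $W\subseteq N(U)$ satisfied $c(W)>c(U\cap N(W))$, then we would have $d_c(U\setminus N(W))>d_c(U)$. So the matching exists by Hall's theorem, and it shows that $x^c\in x^{c^U}I^j$. Also, $\mu(c)=|c|-d_c(U)=2j+|c^U|$.

(ii) Let $U$ and $U'$ be maximal $c$-critical sets, with matchings $M$ and $M'$ as in (i). Then $M$ matches the copies of $U'\cap N(U)$ into those of $U\cap N(U')$, while $M'$ matches the latter into the former. Hence both maps are bijective. Set
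$$U''=U'\setminus N[U],\qquad W=N(U')\setminus N[U].$$
A copy of a vertex of $W$ is not matched by $M'$ to a copy of a vertex of $U$, because $W\cap N(U)=\emptyset$. It is not matched to a copy of a vertex of $U'\cap N(U)$ either, because all of these are already used. Therefore, $c(W)\leq c(U'')$. The set $U\cup U''$ is independent, and
$$d_c(U\cup U'')\geq d_c(U)+c(U'')-c(W)\geq d_c(U).$$
By maximality, $U''=\emptyset$, and then $c(W)=0$. Thus $N[U']\cap\supp c\subseteq N[U]$. By symmetry, we conclude that $c^U=c^{U'}$.

(iii) We have $d_{c+\ep_v}(U)=d_c(U)+1$ if $v\in U$, and $d_{c+\ep_v}(U)\leq d_c(U)$ otherwise. By assumption, the maximum of $d_{c+\ep_v}$ exceeds that of $d_c$ by one. This proves the first claim. Consequently, a maximal $(c+\ep_v)$-critical set $U$ contains $v$ and is a maximal $c$-critical set. Since $(c+\ep_v)^U=c^U$ and $N[v]\subseteq N[U]$, the other claims follow.
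\end{proof}

We next introduce two classes of ideals. For an independent set $U$ and a monomial $x^c$, consider the ideal
$$\varphi_U(x^c)=x^{c^U}I^{c(N(U))}.$$

\begin{dfn}
A monomial ideal $J$ is {\it $G$-stable} if $\varphi_U(x^c)\subseteq J$ for all $x^c\in J$ and all independent sets $U$. It is {\it $\mu$-closed} if $x^c\in J$ whenever $x_vx^c\in J$ and $\mu(c+\ep_v)=\mu(c)$.
\end{dfn}

The second condition is the one needed in the proofs below. The first one has the advantage of being preserved by the usual operations on ideals.

\begin{lem} \label{stable}
\begin{itemize}
\item[(i)] The symbolic powers of $I$ are $G$-stable. Sums, products, intersections and integral closures of $G$-stable ideals are $G$-stable. In particular, all mixed powers of $I$ are $G$-stable.
\item[(ii)] Every $G$-stable ideal is $\mu$-closed.
\item[(iii)] Let $J$ be a nonzero proper $G$-stable ideal, and let $s$ be the largest integer with $J\subseteq I^{(s)}$. Then $s\geq 1$ and $I^s\subseteq J$.
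\end{itemize}
\end{lem}

\begin{proof}
(i) The union of $N(U)$ and a vertex cover of $G\setminus N[U]$ is a vertex cover of $G$. Hence $\tau(c)\leq c(N(U))+\tau(c^U)$, which gives $\varphi_U(x^c)\subseteq I^{(\tau(c))}$. So the symbolic powers are $G$-stable. The assertion is clear for sums and intersections. For products, it follows from the identity $\varphi_U(x^cx^{c'})=\varphi_U(x^c)\varphi_U(x^{c'})$. Finally, let $J$ be $G$-stable and let $x^c\in\overline{J}$. Then $x^{kc}\in J^k$ for some $k\geq 1$. Thus $\varphi_U(x^c)^k=\varphi_U(x^{kc})\subseteq J^k$, and so $\varphi_U(x^c)\subseteq\overline{J}$.

(ii) Let $J$ be $G$-stable, $x_vx^c\in J$ and $\mu(c+\ep_v)=\mu(c)$. By Lemma \ref{critical}(iii), some $c$-critical set $U$ contains $v$. Then Lemma \ref{critical}(i) gives
$$x^c\in\varphi_U(x^c)=\varphi_U(x_vx^c)\subseteq J.$$

(iii) Choose $x^c\in J$ and a minimal vertex cover $C$ with $c(C)=s$. The set $U=V\setminus C$ is a maximal independent set, so $N(U)=C$. Hence $I^s=\varphi_U(x^c)\subseteq J$. As $J$ is proper, $s\geq 1$.
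\end{proof}

The following lemma connects these ideals with Section \ref{sec3}.

\begin{lem} \label{filt}
Let $J'\subseteq J$ be $\mu$-closed ideals, and assume that $\mu$ is bounded on the exponents of the monomials in $J\setminus J'$. For $m\geq 0$ and $b\in\NN^n$, set
$$L(m,b)=\{c\mid x^c\in J\setminus J',\ \mu(c)=m,\ \kappa(c)=b\}.$$
Then $J/J'$ has a finite filtration whose factors are the modules $\K[L(m,b)]$ with $L(m,b)\neq\emptyset$. Each of them has an $m$-linear resolution over $R$, and also over $R_{N[\supp b]}$.
\end{lem}

\begin{proof}
Set $L=\{c\mid\mu(c)=m\}$, and suppose that $c$ and $c+\ep_v$ belong to $L$. By Lemma \ref{critical}(iii) and the hypothesis on $J$ and $J'$, either both or neither of them belong to $L(m,b)$. Thus $L(m,b)$ spans a direct summand $\K[L(m,b)]$ of $\K[L]$. By Lemma \ref{critical}(iii) again, this summand is annihilated by $x_v$ for every $v\in N[\supp b]$. So it is also a direct summand of $\K[L]\otimes_RR_{N[\supp b]}$. Its resolutions are linear by Lemma \ref{level} and Proposition \ref{crit}.

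The monomials $x^c$ with $\mu(c)\geq m$ span a submodule of $J/J'$. These submodules form a finite filtration with factors $\bigoplus_b\K[L(m,b)]$. The sums are finite, since $|\kappa(c)|\leq\mu(c)$.
\end{proof}

We are now in a position to prove the second main result.

\begin{thm} \label{2main}
Let $G$ be a graph with at least one edge, $I=I(G)$ and $R=S/I$. Then for every integer $s\geq 0$,
\begin{itemize}
\item[(i)] $(I^{(s+1)}+I^s)/I^{(s+1)}$ has a $2s$-linear resolution over $R$, and
\item[(ii)] $\reg_R(I^{(s)}/I^{(s+1)})=2s$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{stable}, all the ideals involved are $\mu$-closed. If $x^c\in I^s\setminus I^{(s+1)}$, then $\mu(c)=2s$ by (\ref{eq:nmt}). So (i) follows from Lemma \ref{filt}.

If $x^c\in I^{(s)}\setminus I^{(s+1)}$, then $\mu(c)\leq 2s$ by (\ref{eq:nmt}). Hence Lemma \ref{filt} gives $\reg_R(I^{(s)}/I^{(s+1)})\leq 2s$. For any edge $uv$, the monomial $(x_ux_v)^s$ is a minimal generator of $I^{(s)}$ and does not belong to $I^{(s+1)}$. Therefore, equality holds.
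\end{proof}

By (\ref{eq:change}), both modules in Theorem \ref{2main} have regularity at most $2s+\reg(I)-1$ over $S$. For the first module, this yields inequality (\ref{eq:sf}). For the second one, it yields $\reg(I^{(s)})\leq 2s+\reg(I)-2$ for all $s\geq 1$.

In order to treat mixed powers, we need two more lemmas. The first one is due to Chen and Hu \cite[Lemma 3.7 and the proof of Theorem 3.8]{ch}, and we give their argument in our notation.

\begin{lem} \label{count}
Let $c\in\NN^n$ satisfy $\nu(c)<\tau(c)$, and set $B=\supp\kappa(c)$. Then
$$\mu(c)+\rho(G\setminus N[B])\leq 2\nu(c)+1+\sigma(G).$$
\end{lem}

\begin{proof}
Let $U$ be a maximal $c$-critical set, and put $b=c^U$, $j=c(N(U))$ and $q=|b|-2\nu(b)$. By Lemma \ref{critical}(i), we have $\nu(c)\geq j+\nu(b)$ and
$$\mu(c)=2j+|b|\leq 2\nu(c)+q.$$
If $b=0$, then the vertex cover $V\setminus U$ has weight $j\leq\nu(c)$, contrary to the hypothesis. So $B\neq\emptyset$. For a nonempty independent set $X\subseteq B$, the set $U\cup X$ is independent and $d_c(U\cup X)=d_c(U)+d_b(X)$. By the maximality of $U$, we get $b(X)<b(N(X))$. In particular, $B$ contains an edge.

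By (M1), there is a set $Y$ such that $G_b\setminus Y$ has $|Y|+q$ odd components. The isolated vertices of $G_b\setminus Y$ project onto an independent set $X\subseteq B$, and all copies of $N(X)$ in $G_b$ lie in $Y$. So the number of isolated vertices is at most $b(X)\leq b(N(X))\leq |Y|$. Thus at least $q$ components contain an edge. Choose one edge in each of $q$ such components. Endpoints of different chosen edges are not copies of equal or adjacent vertices of $G$, since otherwise their components would coincide. Hence $B$ contains an induced matching of $G$ of size $q'=\max\{1,q\}$.

Let $e$ be an edge of this matching. The disjoint union of $G\setminus N[B]$ and the other $q'-1$ edges is an induced subgraph of $G\setminus N[e]$. Consequently, $q'-1+\rho(G\setminus N[B])\leq\sigma(G)$, and the assertion follows.
\end{proof}

The second lemma is a part of \cite[Proposition 2.2]{dm1}.

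\begin{lem} \label{lower}
For every $s\geq 1$, we have $\reg(I^{(s)})\geq 2s+\sigma(G)$.
\end{lem}

\begin{proof}
Choose an edge $e=uv$ such that $H=G\setminus N[e]$ satisfies $\rho(H)=\sigma(G)$. The disjoint union of $e$ and $H$ is an induced subgraph of $G$. Tensoring the resolutions of $S/(x_ux_v)$ and $S/I(H)$, we find a nonzero multigraded Betti number $\beta_{i,a}(I)$ such that $a$ is supported on this subgraph, $a_u=a_v=1$ and $|a|-i=\sigma(G)+2$.

Set $g=(s-1)(\ep_u+\ep_v)$. For every $c\in\NN^n$ with $c\leq a$, we have $\tau(c+g)=\tau(c)+s-1$. So $x^{c+g}\in I^{(s)}$ if and only if $x^c\in I$. As $a$ and $a+g$ have the same support, multiplication by $x^g$ identifies the Koszul complex of $I$ in multidegree $a$ with that of $I^{(s)}$ in multidegree $a+g$. Hence $\beta_{i,a+g}(I^{(s)})\neq 0$.
\end{proof}

\begin{thm} \label{3main}
Let $s\geq 1$, and let $J$ be a $\mu$-closed ideal with $I^s\subseteq J\subseteq I^{(s)}$. Then
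$$\reg(J)=\reg(I^{(s)})=\reg(I^s).$$
In particular, this holds for every nonzero proper $G$-stable ideal $J$, where $s$ is the largest integer with $J\subseteq I^{(s)}$.
\end{thm}

\begin{proof}
If $x^c\in I^{(s)}\setminus J$, then $\nu(c)\leq s-1<\tau(c)$. By Lemma \ref{count},
$$\mu(c)+\rho\big(G\setminus N[\supp\kappa(c)]\big)\leq 2s-1+\sigma(G).$$
In particular, Lemma \ref{filt} applies to $I^{(s)}/J$. Using (\ref{eq:change}) with $P=R_{N[\supp b]}$, we see that every factor of the filtration satisfies
$$\reg\big(\K[L(m,b)]\big)\leq m+\rho(G\setminus N[\supp b])\leq 2s-1+\sigma(G).$$
Hence $\reg(I^{(s)}/J)<\reg(I^{(s)})$, by Lemma \ref{lower}. The exact sequence $0\to J\to I^{(s)}\to I^{(s)}/J\to 0$ gives
\begin{align*}
\reg(J)&\leq\max\{\reg(I^{(s)}),\ \reg(I^{(s)}/J)+1\},\\
\reg(I^{(s)})&\leq\max\{\reg(J),\ \reg(I^{(s)}/J)\}.
\end{align*}
Therefore, $\reg(J)=\reg(I^{(s)})$. By Lemma \ref{stable}, this applies to every nonzero proper $G$-stable ideal, and in particular to $I^s$.
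\end{proof}

\begin{cor} \label{mixed}
Let $J$ be a mixed power of $I$, and let $s$ be the largest integer with $J\subseteq I^{(s)}$. Then $\reg(J)=\reg(I^s)$. In particular, for all positive integers $s,t,s_1,\ldots,s_k$,
\begin{itemize}
\item[(i)] $\reg(I^{(t)}+I^s)=\reg(I^{\min\{s,t\}})$,
\item[(ii)] $\reg(I^{(t)}\cap I^s)=\reg(I^{\max\{s,t\}})$, and
\item[(iii)] $\reg(I^{(s_1)}\cdots I^{(s_k)})=\reg(I^{s_1+\cdots+s_k})$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Lemma \ref{stable} and Theorem \ref{3main}. Each ideal on the left in (i)--(iii) lies between $I^r$ and $I^{(r)}$, where $r$ is the exponent on the right.
\end{proof}

Part (i) and formula (\ref{eq:dm}) give
$$\reg(I^{(s+1)}+I^s)=\max\{s+\rho(G),\ 2s+\sigma(G)\}.$$
Comparing this with (\ref{eq:dm}) for the exponent $s+1$, we obtain equality (\ref{eq:exact}).

The next corollary does not refer to any list of operations.

\begin{cor} \label{invariant}
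Assume that $\K$ has characteristic zero. Let $J$ be a nonzero proper ideal such that $\psi(J)\subseteq J$ for every $\K$-algebra endomorphism $\psi$ of $S$ with $\psi(I)\subseteq I$. Then $J$ is a monomial ideal and $\reg(J)=\reg(I^s)$, where $s$ is the largest integer with $J\subseteq I^{(s)}$.
\end{cor}

\begin{proof}
Rescaling the variables preserves $I$, and $\K$ is infinite. So $J$ is a monomial ideal. Let $U$ be an independent set, and choose $f_w\in I$ for each $w\in N(U)$. Let $\psi$ send $x_u$ to $1$ for $u\in U$, send $x_w$ to $f_w$ for $w\in N(U)$, and fix the other variables. Every edge which meets $N[U]$ meets $N(U)$, so $\psi(I)\subseteq I$. Hence for every $x^c\in J$, we have
$$x^{c^U}\prod_{w\in N(U)}f_w^{c_w}\in J.$$
In characteristic zero, $I^k$ is generated by the $k$-th powers of the elements of $I$. Thus $J$ is $G$-stable, and Theorem \ref{3main} applies.
\end{proof}

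Corollary \ref{invariant} fails in characteristic $p>0$. For $I=(x_1x_2,x_1x_3)$, the Frobenius power $J=(x_1^px_2^p,x_1^px_3^p)$ is preserved by all these endomorphisms and has $s=p$. However, $\reg(J)=3p-1$, while $\reg(I^p)=2p$.

Finally, the hypothesis that $J$ is $\mu$-closed cannot be removed from Theorem \ref{3main}. Minh and Vu had conjectured that adjoining minimal generators of $I^{(s)}$ to $I^s$ never changes the regularity. This is true for $s\leq 3$ and false for $s\geq 5$; see \cite{dm2}. The following variant of the construction in \cite[Section 4]{dm2} shows that it is also false in the remaining case $s=4$.

\begin{exmp}
Let $I=(x_1x_2,\ x_1x_3,\ x_2x_3,\ wz_1,\ldots,wz_d)$ be the edge ideal of the disjoint union of a triangle and a star. Then $\reg(I)=3$, so $\reg(I^4)\leq 9$ by Corollary \ref{ord}. The monomials $f_i=x_1x_2x_3w^2z_i^2$ are minimal generators of $I^{(4)}$. Set
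$$J=I^4+(f_1,\ldots,f_d),\qquad f=x_1x_2x_3w^2z_1^2\cdots z_d^2.$$
Since $f\notin I^4$, the ideals $J$ and $(f_1,\ldots,f_d)$ have the same Betti numbers in the multidegree of $f$. The latter ideal is resolved by a shifted Koszul complex, so $\beta_{d-1,2d+5}(J)\neq 0$. Hence $\reg(J)\geq d+6$, which exceeds $\reg(I^4)$ for every $d\geq 4$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{an} C. Ahmed, M. R. Namiq, Regularity of symbolic powers of co-chordal edge ideals, preprint (2026), arXiv:2608.20542.

\bibitem{ae} L. L. Avramov, D. Eisenbud, Regularity of modules over a Koszul algebra, {\it J. Algebra} {\bf 153} (1992), 85--90.

\bibitem{bbh} A. Banerjee, S. Beyarslan, H. T. H\`a, Regularity of edge ideals and their powers, in {\it Advances in Algebra}, Springer Proc. Math. Stat. {\bf 277}, Springer, 2019, 17--52.

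\bibitem{crs} T. Chau, A. Roy, K. Saha, The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture, preprint (2026), arXiv:2612.02034.

\bibitem{ch} H. Chen, Y. Hu, A proof of Minh's conjecture, preprint (2026), arXiv:2611.41902.

\bibitem{co} A. Conca, Regularity jumps for powers of ideals, in {\it Commutative Algebra}, Lect. Notes Pure Appl. Math. {\bf 244}, Chapman \& Hall/CRC, 2006, 21--32.

\bibitem{dm1} L. A. Dupont Garc\'ia, J. Mart\'inez-Bernal, Regularity formula for powers of edge ideals, preprint (2026), arXiv:2612.04152.

\bibitem{dm2} L. A. Dupont Garc\'ia, J. Mart\'inez-Bernal, Regularity of intermediate ideals between powers of edge ideals, preprint (2026), arXiv:2612.06271.

\bibitem{f} R. Fr\"oberg, Determination of a class of Poincar\'e series, {\it Math. Scand.} {\bf 37} (1975), 29--39.

\bibitem{la} C. E. Larson, The critical independence number and an independence decomposition, {\it European J. Combin.} {\bf 32} (2011), 294--300.

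\bibitem{mnptv} N. C. Minh, L. D. Nam, T. D. Phong, P. T. Thuy, T. Vu, Comparison between regularity of small symbolic powers and ordinary powers of an edge ideal, arXiv:2109.05242.

\bibitem{pp} A. Polishchuk, L. Positselski, {\it Quadratic Algebras}, University Lecture Series {\bf 37}, Amer. Math. Soc., 2005.

\bibitem{sch} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{sf} S. A. Seyed Fakhari, On the regularity of small symbolic powers of edge ideals of graphs, arXiv:1908.10845.

\bibitem{v} G. X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, in {\it Combinatoire \'enum\'erative}, Lecture Notes in Math. {\bf 1234}, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
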